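\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{FOLD-MAPS WITHOUT FOLDS OF LOW INDEX}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ and $P$ be closed connected manifolds of dimensions $n>p\geq2$, with $n\geq4$. For every $r$ with $1\leq r\leq(n-p+1)/2$ we determine the homotopy classes of maps $N\to P$ that contain a fold-map with no fold of index less than $r$. They are characterized by two conditions: the corresponding problem for $2$-jets is solvable, and the homotopy fiber has a finite $(r-1)$-skeleton. In particular, every map $S^n\to S^p$ is homotopic to a fold-map that has only folds of the middle index.
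\end{abstract}

\section*{Introduction}

Let $N$ and $P$ be closed connected smooth manifolds of dimensions $n$ and $p$, with $n>p\geq2$. A smooth map $N\to P$ is a \emph{fold-map} if near each singular point it takes the form
\[
(y,a,b)\mapsto(y,-|a|^2+|b|^2),\qquad y\in\R^{p-1},\ a\in\R^i,\ b\in\R^{n-p+1-i}.
\]
The \emph{index} of the fold is the smaller of $i$ and $n-p+1-i$. Folds of index $0$ are called \emph{definite}. Ando [An, Theorem 0.1] proved that a map is homotopic to a fold-map if it is covered by a fiberwise epimorphism $TN\oplus\theta_N\to TP$, where $\theta_N$ is the trivial line bundle. His construction, like that of Eliashberg [E] on which it rests, produces folds of every index. We determine when all indices below a given bound can be avoided.

Let $\Omega_r(N,P)\subset J^2(N,P)$ consist of the $2$-jets of submersions and of folds of index at least $r$. We say that a space \emph{has a finite $m$-skeleton} if it is weakly equivalent to a CW complex with finitely many cells of dimension at most $m$.

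\begin{theorem}\label{main}
Let $n\geq4$ and $1\leq r\leq(n-p+1)/2$. A continuous map $f:N\to P$ is homotopic to a fold-map with no fold of index less than $r$ if and only if

{\rm(a)} $\Omega_r(N,P)\to N$ has a section covering $f$, and

{\rm(b)} the homotopy fiber of $f$ has a finite $(r-1)$-skeleton.

\noindent If in addition $n-p\geq2$ and $f$ is surjective on fundamental groups, then the fold-map can be chosen with all fibers connected.
\end{theorem}

This is the whole range of $r$: no fold has index greater than $(n-p+1)/2$, and the case $r=0$ is [An, Theorem 0.5]. For $r=1$, condition (b) says that $f_*\pi_1(N)$ has finite index in $\pi_1(P)$. It holds for every $r$ if $\pi_1(P)$ is finite. Condition (a) can be checked under the hypotheses of [An, Theorems 0.1 and 0.3].

\begin{corollary}\label{cor1}
Let $n$ and $r$ be as in Theorem \ref{main}, and let $f$ satisfy {\rm(b)}. Then $f$ is homotopic to a fold-map with no fold of index less than $r$ in each of the following cases.

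$(1)$ An epimorphism $TN\oplus\theta_N\to TP$ covers $f$, and $n\geq2p+r-2$.

$(2)$ $TN$ is stably equivalent to $f^*TP\oplus\xi$, where $\xi$ has rank $n-p$.
\end{corollary}

\begin{corollary}\label{cor2}
Let $n\geq4$. Every map $N\to P$ is homotopic to a fold-map all of whose folds have index $\lfloor(n-p+1)/2\rfloor$ in each of the following cases.

$(1)$ $N$ and $P$ are stably parallelizable and $\pi_1(P)$ is finite; for example, $N=S^n$ and $P=S^p$.

$(2)$ $n$ is odd and $P=S^2$.
\end{corollary}

The closest earlier results concern $p=2$ and $r=1$. Saeki [Sa1, Sa2] removed definite folds from generic maps to $S^2$ and $\R P^2$, and showed that the finite index condition is necessary. Gay and Kirby [GK, Theorem 1.1] proved that it is sufficient for oriented sources and oriented surface targets, and obtained connected fibers for $n\geq4$. These results allow cusps. They include the pair $(n,p)=(3,2)$, which we omit. Gay and Kirby also speculated, at the end of their introduction, that folds of index at most $k$ can be removed when $N$ is $k$-connected and $n\geq2k+3$. Corollary \ref{cor2}(2) confirms this for odd $n$ and target $S^2$, with no connectivity assumption.

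For general $p$, restrictions on the indices have been obtained when the source may be changed by a bordism: see Eliashberg, Galatius and Mishachev [EGM], and Perlmutter [Pe] for the related setting of families of Morse functions. For obstructions to fold-maps with unrestricted indices, see [SSS]. Theorem \ref{main} is an existence theorem for maps of the given manifold $N$. We do not claim that the $2$-jet of the fold-map is homotopic to the section in (a).

Several tools are borrowed. Double folds, their membranes, and the creation of folds by fiberwise surgery come from [E] and [EGM]. Cutting a singularity into small pieces is modelled on the chopping of wrinkles in [EM]. Making fibers highly connected by local surgeries follows [EGM], [GRW] and [Pe]. The removal of a crossing by an extra handle appears in [GK].

In \S1 we set up fiberwise surgery. In \S2 we state two propositions and deduce Theorem \ref{main} from them. The corollaries are proved in \S3. The first proposition, proved in \S4, removes the low indices at the cost of surgeries on $N$. The second, proved in \S5, recovers $N$ using folds of index $r$ only.

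\section{Preliminaries}

Put $d=n-p$, so that $2r\leq d+1$. A map is \emph{$m$-connected} if it is bijective on $\pi_i$ for $i<m$ and surjective on $\pi_m$, for all base points. We use two facts, the second due to Wall [W1].

(C1) If $A\to B$ is $(m-1)$-connected and the composite $A\to B\to C$ is $m$-connected, then $B\to C$ is $m$-connected.

(C2) If $X$ has a finite $m$-skeleton, then an $(m-1)$-connected map from a finite complex to $X$ can be made $m$-connected by attaching finitely many $m$-cells.

Let $M$ be a closed $n$-manifold and $g:M\to P$ a smooth map. We write $E$ for the set of regular points and put $F_w=E\cap g^{-1}(w)$. For a fold-map each fiber has finitely many singular points, and $F_w$ is the interior of a compact $d$-manifold.

\begin{lemma}\label{lift}
Let $g$ be a fold-map with no fold of index less than $j$.

$(1)$ Each $w\in P$ has an open disc neighborhood $V$ and a closed set $Z\subset g^{-1}(V)$, containing the singular points, such that $g^{-1}(V)\setminus Z\cong V\times F_w$ over $V$. The set $Z\cap E$ is a disjoint union of submanifolds of codimension at least $j$ on which $g$ is a submersion. In particular, the resulting map $F_w\to F_{w'}$ is $(j-1)$-connected for $w'\in V$.

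$(2)$ $g|E$ has the homotopy lifting property for polyhedral pairs of dimension at most $j-1$. The map from $F_w$ to the homotopy fiber of $g$ is $(j-1)$-connected.
\end{lemma}

\begin{proof}
(1) Near each singular point over $w$, the manifold $M$ is a hypersurface $\mu(w')=|a|^2-|b|^2$ with $\mu(w)=0$, and $g$ is the projection to $w'$. For small $V$, let $Z$ be the union of the sets $\{a=0\}$ and $\{b=0\}$ in these hypersurfaces. Near $Z$, its complement is trivialized over $V$ by $(a/|a|,b/|b|,|a||b|)$. A connection on $g^{-1}(V)\setminus Z$ that agrees with this trivialization near $Z$ is complete. This proves (1).

(2) By subdivision it suffices to lift a homotopy of $D^i$, $i<j$, that stays in one set $V$. A submersion lifts it for a short time. During this time the lift can be moved off $Z$ within the fibers, since $i<j$. The product structure then completes the lift.

A relative homotopy class for the last assertion is a map $(D^i,\partial D^i)\to(M,F_w)$ together with a contraction of its projection relative to $\partial D^i$. Push the disc into $E$ and lift the contraction.
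\end{proof}

A \emph{chart} of $g$ is a function $\Phi$ on an open subset of $\widetilde P\times\R^{d+1}$, where $\widetilde P$ is a $p$-manifold immersed in $P$, together with an identification of the regular level $\Phi^{-1}(0)$ with an open subset of $M$ under which $g$ is the projection. A point is singular for $g$ exactly when the derivative of $\Phi$ along $\R^{d+1}$ vanishes there.

Suppose that $\Phi$ is deformed so that its zero set changes only within a compact set. We obtain a new manifold with a map to $P$, and a cobordism over $P$ called the \emph{trace}. If $0$ remains a regular value, the trace is a product, and $g$ has only changed by a homotopy.

The letter $\beta$ always denotes a cut-off function on a Euclidean space. It takes values in $[0,1]$, is a non-increasing function of the norm, equals $1$ near the origin, and has sufficiently small support.

Our basic chart is
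\begin{equation}\label{basic}
\Phi=\mu(w)-|a|^2+|b|^2,\qquad a\in\R^i,\ b\in\R^{d+1-i}.
\end{equation}
Let $\mu'\leq\mu$ have $0$ as a regular value, and let $\mu-\mu'$ have compact support. Assume that the chart is defined near the compact set where $w$ lies in this support, $b=0$ and $\Phi\geq0$. Put
\[
\Phi'=\Phi-\beta(b)(\mu-\mu')(w).
\]
The zero set changes only near that compact set, and $\partial_b\Phi'$ vanishes only for $b=0$. So the new singular set in the chart is $\{a=b=0,\ \mu'=0\}$, and it consists of folds of index $\min(i,d+1-i)$. If $\{\mu'\leq0\}$ is obtained from $\{\mu\leq0\}$ by attaching one $l$-handle, the trace has one handle, of index $i+l$. We need two cases.

\smallskip
(A) \emph{Surgery of index $i$ over a disc $U$.} An embedding $U\times S^{i-1}\times\R^{d+1-i}\to E$ over $U$ gives a chart with $\mu=1$. Let $\{\mu'\leq0\}$ be a disc $U'\subset\Int U$; it may contain any given compact subset of $\Int U$. The manifold $F_w$ is unchanged up to diffeomorphism for $w\notin U'$. It loses the sphere for $w\in\partial U'$, and undergoes surgery on it for $w\in\Int U'$. For $i=0$ we create a new component $S^n$. The surgery is \emph{trivial} if the framed sphere is the boundary of a standard $i$-disc in a product $U\times\R^d\subset E$.

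(B) \emph{A band.} Here $\mu$ is positive on the interior of an arc and vanishes transversally at its ends. We add a thin neighborhood of the arc to $\{\mu\leq0\}$. The trace is an $(i+1)$-handle attached along the $i$-sphere $\{b=0\}$ over the arc.

\smallskip
Let $Y=S^{p-1}$ and let $I$ be a closed interval. A \emph{double fold of type $j$} is a neighborhood of $Y\times I\times0\times0$ in $Y\times\R\times\R^j\times\R^{d-j}$, embedded in $M$, on which
\begin{equation}\label{double}
g(y,z,u,v)=\varphi\bigl(y,\ h(z)-|u|^2+|v|^2\bigr).
\end{equation}
Here $\varphi$ is a local diffeomorphism into $P$. The function $h$ has positive derivative near $\partial I$ and exactly two critical points, both nondegenerate. The set $Y\times I\times0\times0$ is the \emph{membrane}; it meets each fiber in a finite set. Reversing $z$ and the last target coordinate exchanges $j$ and $d-j$, so we always take $j\leq d/2$. The smaller of the two fold indices is then $j$.

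\begin{lemma}\label{complete}
Let $i<r$. Suppose that near a fold sphere over the boundary of a disc $U'$ there is a chart $\mu(w)-|a|^2+b_1^2+|b'|^2$, with $a\in\R^i$ and $\mu<0$ on the inner side. Suppose that $\{a=b'=0,\ b_1\geq0\}$ extends to a section $D$ over $U'$ with $\Int D\subset E$, and that $(a,b')$ extend to fiber coordinates centered along $\Int D$. Then, after one trivial surgery of index $i+1$, the old and new fold spheres form a double fold of type $i$ whose membrane is arbitrarily close to $D$.
\end{lemma}

The hypotheses hold for the fold created in (A), with $D=\{a=b'=0,\ b_1\geq0\}$.

\begin{proof}
Over a small disc in $\Int U'$, take an unknotted $i$-sphere in $(a,b')$-space that contains a neighborhood of the origin in $\{b'=0\}$. Perform the trivial surgery on it, with new fold over $\partial U''$. We can write its chart near $b'=0$ as $\bar\mu(w)-a_0^2-|a|^2+|b'|^2$, where near $D$ the functions $a,b'$ are the given ones and $a_0>0$. The set $\{a=b'=0\}$ now contains an annulus that lies over $U'\setminus\Int U''$ and joins the two folds.

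Choose coordinates $(y,t)\in Y\times\R$ near its image, with $t=-\mu$ near $\partial U'$ and $t=1-\bar\mu$ near $\partial U''$. The function $t+|a|^2-|b'|^2$ equals $b_1^2$ near the first fold and $1-a_0^2$ near the second. In between, it has nonzero derivative along the annulus. So it can be written as $h(z)$, where $(y,z,a,b')$ are coordinates near the annulus. This is \eqref{double}.
\end{proof}

The next lemma makes local constructions disjoint. A \emph{patch} over a compact set $V\subset P$ will be some piece of data that occupies a subset of $g^{-1}(V)$, called its \emph{core}, and that can be restricted to compact subsets of $V$.

\begin{lemma}\label{patch}
Suppose that, given finitely many patches and a point $w$, there is always a patch over a neighborhood of $w$ whose core misses theirs. Then there are finitely many patches with pairwise disjoint cores, over discs whose interiors cover $P$.
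\end{lemma}

\begin{proof}
We show by induction on dimension that any compact polyhedron in $P$ can be covered in this way, avoiding a given finite family $\mathcal F$ of patches. Triangulate it so finely that each top simplex $\sigma$ lies in the interior of the domain of a patch $\Pi_\sigma$ avoiding $\mathcal F$. By induction, cover the lower skeleton avoiding $\mathcal F$ and all the $\Pi_\sigma$. What remains is a compact subset of the open top simplices. Restrict the $\Pi_\sigma$ to pairwise disjoint discs whose interiors cover it.
\end{proof}

Finally we record how the source changes. Replace $f$ by its path fibration $\hat f:\hat N\to P$, with fibers $X_w$, and regard $TN$ as a bundle over $\hat N\simeq N$. A \emph{stage} consists of
\begin{itemize}
\item a cobordism $W$ from $N$ to a manifold $M$, with handles of index at most $r$;
\item a map $\rho:W\to\hat N$ extending the inclusion of $N$, such that $g=\hat f\rho|M$ is smooth;
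\item a stable isomorphism $TW\cong\rho^*TN$.
\end{itemize}
Thus $\rho$ maps $g^{-1}(w)$ to $X_w$. The pair $(W,M)$ is $(n-r)$-connected, and $n-r>r$. Homotopies of $g$ are absorbed in a collar of $W$.

Let $i\leq r$, and let $S^{i-1}\subset F_w$ be an embedded sphere with a null-homotopy in $X_w$. The null-homotopy stably trivializes the normal bundle of the sphere in $F_w$. This bundle has rank $d+1-i>i-1$, so the stable trivialization comes from a framing. Surgery with this framing, over any disc to which the framed sphere extends, gives a new stage in which the core of the handle is mapped by the null-homotopy (compare [W2, Theorem 1.1]). We call such framed spheres and surgeries \emph{admissible}. Trivial surgeries are admissible.

\section{Existence of fold-maps with large indices}

For $0\leq j\leq r$, call a stage \emph{$j$-good} if $\rho$ is $(j-1)$-connected, $g$ is a fold-map, and the folds of index less than $r$ belong to double folds of types between $j$ and $r-1$ with pairwise disjoint membranes. All folds then have index at least $j$. By Lemma \ref{lift}, every map $F_w\to X_w$ is $(j-1)$-connected.

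\begin{proposition}\label{raise}
Assume {\rm(b)}. If $j<r$ and a $j$-good stage exists, then a $(j+1)$-good stage exists.
\end{proposition}

\begin{proposition}\label{restore}
If an $r$-good stage exists, then $f$ is homotopic to a fold-map with no fold of index less than $r$. If $d\geq2$ and $X_w$ is connected, its fibers can be taken connected.
\end{proposition}

These are proved in \S4 and \S5. To begin the induction we quote two results.

Let $s$ be a section of $\Omega_0(N,P)$ transverse to the fold jets. Ando attaches to each component of its singular set a cohomology class, the \emph{primary difference}. It depends only on the germ of $s$ along that component, and vanishes if $s$ is the $2$-jet of a fold-map there.

\begin{theorem}[{[An, Proposition 2.5 and Theorem 2.4]}]\label{ando}
$(1)$ The section $s$ is homotopic to a transverse section in which the same indices occur and all primary differences vanish.

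$(2)$ If all primary differences vanish and every index occurs, then $s$ is homotopic to the $2$-jet of a fold-map, through sections whose singular set of each index stays fixed.
\end{theorem}

\begin{theorem}[{[EGM, \S2.2], based on [EM]}]\label{egm}
Let $Q$ be an $n$-manifold, $n>p$, and $K$ a closed subset with relatively compact complement. Let $H:TQ\to TP$ be an epimorphism which near $K$ is the differential of a submersion. Then the map covered by $H$ is homotopic, relative to $K$, to a map whose singularities form finitely many double folds with disjoint membranes in $Q\setminus K$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $f$ is homotopic to such a fold-map $g$. Then $j^2g$ gives (a), because $\Omega_r(N,P)$ is a fiber bundle over $N\times P$. A regular fiber of $g$ is a closed manifold with an $(r-1)$-connected map to the homotopy fiber, by Lemma \ref{lift}. This gives (b).

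Conversely, let $s$ be a section as in (a). By transversality and Theorem \ref{ando}(1), we may assume that its primary differences vanish. We may also assume that $s$ is the $2$-jet of a submersion near a small ball $B$. Change this submersion inside $B$ into a fold-map with folds of every index, by inserting cancelling pairs of critical points in families parametrized by $S^{p-1}$. Apply Theorem \ref{ando}(2) to the resulting section, and call the fold-map obtained $g_0$.

Over $N\setminus\Int B$, the section $j^2g_0$ is homotopic to $s$ with fixed singular sets. Hence the folds of $g_0$ outside $B$ have index at least $r$. Moreover, by homotopy extension, $dg_0|\partial B$ extends over $B$ as an epimorphism, in such a way that the underlying map $N\to P$ is homotopic to $f$. Apply Theorem \ref{egm} to the complement of the folds outside $B$, relative to a punctured tubular neighborhood of these folds. We obtain a $0$-good stage with $W=N\times[0,1]$. Propositions \ref{raise} and \ref{restore} complete the proof.
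\end{proof}

\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}

\begin{proof}[Proof of Corollary \ref{cor1}]
We use the construction in the proof of [An, Theorem 3.2]. Let $H:TN\oplus\theta_N\to f^*TP$ be a generic epimorphism, with kernel $\eta$ of rank $d+1$. Then $H|TN$ has rank $p$ outside a closed $(p-1)$-manifold $V$. Along $V$ it has rank $p-1$, kernel $\eta|V$ and trivial cokernel. Any nondegenerate quadratic form on $\eta|V$, extended arbitrarily, completes $H|TN$ to a section of $\Omega_0(N,P)$.

Suppose that $\eta|V$ has $r$ independent sections. Choose the form negative on their span and positive on a complement. The section then lies in $\Omega_r(N,P)$.

In case (1) the sections exist, because $(d+1)-(p-1)\geq r$. In case (2), choose an isomorphism $TN\oplus\theta_N\cong f^*TP\oplus\xi\oplus\theta_N$. Since $O(n+1)/O(n)$ is $(n-1)$-connected, we may assume that outside a ball it carries $TN$ to $f^*TP\oplus\xi$. Take $H$ to be the projection to $f^*TP$. Then $V$ lies in the ball, so $\eta|V$ is trivial.
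\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
If $\pi_1(P)$ is finite, the loop space of $P$ has a finite $m$-skeleton for every $m$. So does $X_w$, which fibers over $N$ with this loop space as fiber. Thus (b) holds. Case (1) now follows from Corollary \ref{cor1}(2).

In case (2), $TN\cong\zeta\oplus\theta_N$ since $\chi(N)=0$. The bundles $TN\oplus\theta_N$ and $\zeta\oplus f^*TS^2$ are stably isomorphic and have rank $n+1$, so they are isomorphic. Corollary \ref{cor1}(1) applies with $r=(n-1)/2$.
\end{proof}

\begin{example}
Condition (b) does not follow from (a). Let $2\leq m\leq(d-1)/2$ and
\[
N=(T^p\times S^d)\,\#\,(S^m\times S^{n-m}).
\]
Let $f:N\to T^p$ collapse the second summand and then project. Both manifolds are stably parallelizable, so (a) holds for every $r$. The homotopy fiber is the universal cover of $N$. It is $(m-1)$-connected, and its $m$-th homology is not finitely generated. Hence folds of index less than $m$ can be avoided, but then folds of index $m$ must occur.
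\end{example}

\section{Proof of Proposition \ref{raise}}

Fix a $j$-good stage with $j<r$, and note that $2j<d$. We first raise the connectivity of the fibers. We then cut each double fold of type $j$ into small pieces, and cancel each piece with the help of one surgery of index $j+1$.

\begin{lemma}\label{connect}
After admissible surgeries we obtain a $j$-good stage in which $\rho$ and all the maps $F_w\to X_w$ are $j$-connected.
\end{lemma}

\begin{proof}
Let a patch over $V$ be a family, over $V$, of finitely many disjoint admissible $(j-1)$-spheres that miss the membranes. We require that attaching the corresponding $j$-cells makes $F_w\to X_w$ $j$-connected for each $w\in V$.

Over a single point such spheres exist by (b) and (C2). By general position they can be chosen to miss the cores of finitely many given patches. They extend to a patch over a neighborhood, by Lemma \ref{lift}(1) and (C1). Apply Lemma \ref{patch}, and perform all the surgeries with disjoint thin tubes, so that the interiors of the discs $U'$ still cover $P$.

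The new $F_w$ arises from the old one in two steps. We delete some spheres, of codimension $d-j+1\geq j+2$. We then fill in some handles, among them all those of one patch. By (C1), the new map $F_w\to X_w$ is $j$-connected.

Complete each new fold to a double fold by Lemma \ref{complete}. This deletes spheres of codimension $d-j\geq j+1$ from the $F_w$, and fills in belt spheres of codimension $j+1$. So the maps remain $j$-connected.

Finally, $F_w\to X_w$ factors through the homotopy fiber of $g$ by a $(j-1)$-connected map. By (C1) the map of homotopy fibers is $j$-connected, and hence so is $\rho$.
\end{proof}

Let $\mathcal A$ be the union of the membranes of type $j$, with the coordinates $(y,z)$ of \eqref{double}. Fix a function $k:\R\to\R$ whose only critical points are $0$ and $1$, with
\[
k(x)=x^2\ \text{near }0,\qquad k(x)=1-(x-1)^2\ \text{near }1,\qquad \lim_{x\to\infty}k(x)=-\infty.
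\]
On $\R^d=\R\times\R^j\times\R^{d-j-1}$ put
\[
q(x,u,v')=k(x)-|u|^2+|v'|^2,\qquad C=\{q=0,\ v'=0,\ x\geq0\}.
\]
The set $C$ is a $j$-sphere with a cone point at the origin. For $j=0$ it consists of two points.

A \emph{cap} over a compact set $A\subset\mathcal A$ is an embedding $\psi$ of a neighborhood of $A\times C$ into $M$ with the following properties.
\begin{enumerate}
\item[(i)] $g\psi=\varphi(y,h(z)+q)$.
\item[(ii)] Near $A\times0$, the map $\psi$ is the embedding in \eqref{double} with $v=(x,v')$, up to a locally constant orthogonal change of $v$.
\item[(iii)] The \emph{core} $\psi(A\times(C\setminus0))$ misses all membranes.
\item[(iv)] For fixed $(y,z)$ and small $c>0$, the $j$-sphere $\{q=c,\ v'=0,\ x>0\}$, framed in its fiber by $(z,v')$, is admissible.
\end{enumerate}

\begin{lemma}\label{caps}
There are finitely many caps $(A_\nu,\psi_\nu)$ with pairwise disjoint cores such that the relative interiors of the $A_\nu$ cover $\mathcal A$.
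\end{lemma}

\begin{proof}
Apply Lemma \ref{patch}, where a patch over $V$ is a cap over $\mathcal A\cap g^{-1}(V)$. To check its hypothesis, fix $w$ and finitely many caps. Their cores meet $F_w$ in finitely many $j$-dimensional submanifolds.

For each of the finitely many points $m\in\mathcal A\cap g^{-1}(w)$, choose a unit vector $\mathbf e\in\R^{d-j}$ as the $x$-axis. If $j>0$, choose it different from those of the given caps. A small cone $\{v=|u|\mathbf e\}$ with vertex $m$ lies in $g^{-1}(w)$ and has its boundary in $F_w$. By Lemma \ref{connect}, this boundary bounds a $j$-disc in $F_w$ whose union with the cone is null-homotopic in $X_w$. Since $2j<d$, we may assume that the discs continue the cones smoothly, and that the resulting copies of $C\setminus0$ are disjointly embedded and miss the membranes and the given cores.

Moving to a nearby fiber rounds off the cone point. Give the rounded sphere an admissible framing. After a reflection and a homotopy, this framing agrees with $(z,v')$ near the vertex. A fiberwise tubular neighborhood now defines $\psi$ near $m\times C$, with properties (i)--(iv).

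Over a small neighborhood of $w$, the new core still misses the given ones. Near $\mathcal A$ this holds because the directions $\mathbf e$ differ, and elsewhere it holds by compactness.
\end{proof}

The functions $y,z,q$ of the different caps agree near $\mathcal A$, where $q=-|u|^2+|v|^2$. Since the cores are disjoint, these functions are well defined on a small neighborhood $\mathcal O$ of the union of $\mathcal A$ and the cores. We take $\mathcal O$ disjoint from the other membranes and singular points. On $\mathcal O$ we have $g=\varphi(y,h(z)+q)$. For $z\in I$, the function $q$ is regular on the slices $\{(y,z)=\mathrm{const}\}$ away from $\mathcal A$.

Let $\chi$ have compact support in $\mathcal O$ and equal $1$ near $\mathcal A$ and the cores. Choose $0<\kappa<1$ so that, for every $\nu$, the map $\psi_\nu$ is defined and $\chi\psi_\nu=1$ near
\[
A_\nu\times\{v'=0,\ x\geq0,\ |q|\leq\kappa\}.
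\]
Suppose that $h_1(y,z)$ is sufficiently $C^0$-close to $h(z)$, and equals $h(z)$ except for $z$ in a compact subset of $\Int I$. Then $g$ is homotopic to the map $g_1$ given on $\mathcal O$ by
\[
g_1=\varphi\bigl(y,\ h+\chi\cdot(h_1-h)+q\bigr).
\]
Along the slices, the second coordinate has differential $dq+(h_1-h)\,d\chi$. Hence the singular points of $g_1$ in $\mathcal O$ are the points of $\mathcal A$ where $\partial_zh_1=0$.

We choose $h_1$ on each membrane as follows. Write $h=h_++h_-$, where $h_+'>0$ on $I$ and $h_-$ is locally constant near $\partial I$. Take a fine subdivision $z_0<\dots<z_l$ of $I$. Take small concentric coordinate discs $Y_\alpha'\subset\Int Y_\alpha$ in $Y$, and a partition of unity $\phi_\alpha$ supported in the sets $\Int Y'_\alpha$. In $(z_{i-1},z_i)$ choose pairwise disjoint closed intervals $J_{i\alpha}$. Let $\sigma_{i\alpha}(z)$ rise from $0$ to $1$, with derivative supported in $\Int J_{i\alpha}$. Put
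\[
h_1=h_+(z)+h_-(z_0)+\sum_{i,\alpha}\bigl(h_-(z_i)-h_-(z_{i-1})\bigr)\phi_\alpha(y)\sigma_{i\alpha}(z).
\]
The boxes $Y_\alpha\times J_{i\alpha}$ are pairwise disjoint, and $\partial_zh_1>0$ outside their interiors. If the choices are fine enough, then $h_1$ is as close to $h$ as required, each box lies in some $A_\nu$, and $h_1$ varies by less than $\kappa/20$ on each box.

Fix a box $B$. Use $h_+$ as the coordinate $z$, translate it, and subtract a function of $y$ from the last target coordinate $t$. We may then assume:
\begin{itemize}
\item $B=Y_\alpha\times[-\eta,z^*]$, with $h_1=z$ for $z\leq0$ and $|h_1|<\kappa/20$ on $B$;
\item $\partial_zh_1>0$ outside a compact subset of $\Int Y'_\alpha\times(0,z^*)$.
\end{itemize}
The cap gives a chart of $g_1$,
\[
\Phi=h_1(y,z)-t+k(x)-|u|^2+|v'|^2,
\]
defined near the compact set
\[
K=\{(y,z)\in B,\ v'=0,\ x\geq0,\ |t-h_1|\leq\kappa,\ \Phi\geq0\}.
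\]

\begin{lemma}\label{cancel}
By one admissible surgery of index $j+1$ and a homotopy, both supported near $K$ and over $\Int B$, the singular points over $B$ can be replaced by one fold sphere of index $j+1$. If $j+1<r$, this sphere satisfies the hypotheses of Lemma \ref{complete}.
\end{lemma}

\begin{proof}
\emph{The surgery.} Put $\varepsilon=\eta/20$. Choose $k_1\leq k$ such that $k_1'$ has the same sign as $k'$, $k_1=k$ where $x\leq0$ or $k\leq\varepsilon$, and $k_1=2\varepsilon-(x-1)^2$ near $x=1$.

Put $J=[-2\eta/3,-\eta/3]$. Let $\omega(y,z)\geq0$ be a smooth convex function on $Y_\alpha\times[-\eta,0]$ that vanishes near $Y'_\alpha\times J$ and exceeds $\varepsilon^2$ on the boundary. The set
\[
L=\{(y,t,z):(t-z-3\varepsilon)^2+\omega(y,z)\leq\varepsilon^2\}
\]
is a smooth convex body contained in $\{2\varepsilon\leq t-z\leq4\varepsilon\}$. Its defining function has positive second derivative in $z$. Near $Y'_\alpha\times J$, its lower boundary is the plane $t-z=2\varepsilon$.

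Choose $\ell(y,t,z)\in[0,1]$, supported in the interior of the region
\[
\{(y,z)\in Y_\alpha\times[-\eta,0],\ |t-z|\leq\kappa\},
\]
with two properties. First, in this region
\[
\Theta=z-t+1-(1-2\varepsilon)\ell
\]
has $0$ as a regular value and $\{\Theta\leq0\}=L$. Second, $\ell=1$ near
\[
R=\{(y,z)\in Y'_\alpha\times J,\ -\kappa/2\leq t-z\leq2\varepsilon\}.
\]
These conditions are convex and locally solvable, so a partition of unity provides $\ell$. Put
\[
\Phi'=\Phi-\beta(v')\,\ell\,(k-k_1)(x).
\]

The derivatives of $\Phi'$ in $(x,u,v')$ vanish only if $u=v'=0$ and $x\in\{0,1\}$. Near $x=0$ nothing has changed. Near $x=1$, $v'=0$ we have
\[
\Phi'=\Theta-(x-1)^2-|u|^2+|v'|^2.
\]
Letting $L$ grow from a point shows that the trace has a single handle. It has index $j+1$ and is attached along a framed sphere as in (iv). So the surgery is admissible.

The new singular points are given by $x=1$, $u=v'=0$ and $\Theta=\partial_z\Theta=0$. They form a fold sphere of index $j+1$ over the boundary of the convex disc to which $L$ projects. By the Morse lemma in $z$, the hypotheses of Lemma \ref{complete} hold with $a=(x-1,u)$, $b'=v'$ and
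\[
D=\{x=1,\ u=v'=0,\ \Theta=0,\ \partial_z\Theta\leq0\}.
\]

\emph{The homotopy.} Choose a smooth embedded curve $(z(\zeta),x(\zeta))$, $0\leq\zeta\leq1$, as follows. Traversed backwards, it starts at $(z^*,0)$ and runs along $x=0$ until $z\in\Int J$. It then stays in $\{z\in J\}$ while $x$ increases until $k(x)=-\kappa/4$. On this second part we require $z+k_1(x)$ to have negative derivative in the direction of travel. This is possible because $k_1$ rises only by $2\varepsilon$, which is less than the length of $J$.

For $y\in Y'_\alpha$ put
\[
G(y,\zeta)=h_1(y,z(\zeta))+k_1(x(\zeta)).
\]
Then $\partial_\zeta G>0$ outside a compact subset of $\Int Y'_\alpha\times(0,1)$. Moreover,
\[
G(y,\zeta)>G(y,0)>-\kappa/3\qquad\text{for }\zeta>0.
\]
So for each $y$, the function $G(y,\cdot)$ can be lowered inside $(0,1)$ to a function with positive derivative. A partition of unity in $y$ gives a function $\delta\geq0$, compactly supported in $\Int Y'_\alpha\times(0,1)$, with $\partial_\zeta(G-\delta)>0$. In particular, $G-\delta>-\kappa/3$.

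Extend $\zeta$ to coordinates $(\zeta,\xi)$ near the curve in which $h_1+k_1=G+\xi^2$. Along the axis, take $\xi=x$. On the second part, extend $\xi$ as any defining function of the curve and solve for $\zeta$, using $\partial_\zeta G>0$. Consider the compact set
\[
K'=\{y\in Y'_\alpha,\ \xi=v'=0,\ t\geq-2\kappa/5,\ G-t-|u|^2\geq0\}\subset K.
\]
At each of its points, either $x=0$ or $(y,t,z)\in R$. Hence, near $K'$,
\[
\Phi'=G(y,\zeta)-t-|u|^2+\xi^2+|v'|^2.
\]

Let $\tau(t)\in[0,1]$ equal $1$ for $t\geq-\kappa/3$ and $0$ for $t\leq-3\kappa/8$. Near $K'$ put
\[
\Phi_\lambda=\Phi'-\lambda\,\tau(t)\,\beta(\xi,v')\,\delta(y,\zeta),\qquad0\leq\lambda\leq1.
\]
Since $\Phi_\lambda\leq\Phi'$, the zero set changes only where $\Phi'\geq0$. For $\beta$ of small support, it therefore changes only in a compact set close to $K'$.

Consider a zero of $\Phi_\lambda$ at which the derivatives in $u,\xi,v'$ vanish. There $u=\xi=v'=0$ and $t\geq G-\delta>-\kappa/3$, so $\tau=1$ nearby. Thus $\partial_t\Phi_\lambda=-1$ at such a point, and the trace is a product. For $\lambda=1$ we also have $\partial_\zeta\Phi_1>0$ there. So no singular point remains near $K'$.

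All the old singular points over $B$ lay in $K'$. The disc $D$ misses $K'$, since $\partial_z\Theta=1$ on $R$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{raise}]
Apply Lemma \ref{cancel} to every box. The supports are disjoint, because $(y,z)$ is a well-defined map on $\mathcal O$ and the boxes are disjoint. All double folds of type $j$ disappear, and the other folds and membranes are untouched. If $j+1<r$, complete the new fold spheres to double folds of type $j+1$ by Lemma \ref{complete}.

The handles added after Lemma \ref{connect} have index between $j+1$ and $r$. So $\rho$ stays $j$-connected, and the new stage is $(j+1)$-good.
\end{proof}

\section{Proof of Proposition \ref{restore}}

Fix an $r$-good stage. We shall turn $W$ into a product by attaching $r$-handles and $(r+1)$-handles. The latter will be realized as bands, so that only folds of index $r$ are created.

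Consider a trivial surgery of index $r$ in a product $U\times\R^d$. Let $\Delta\subset\R^r\subset\R^d$ be a round disc, slightly larger than the one bounded by the surgery sphere. Over $\Int U'$, the sphere $\partial\Delta$ bounds a disc $\Delta^*$ that runs through the new handle. A neighborhood of $\Delta^*$ in the fiber is identified with a neighborhood of $\Delta$, by a map that is the identity near $\partial\Delta$. Over $U\setminus U'$ the disc $\Delta$ is still present. Together the two discs give an $r$-sphere $e$ that passes once over the handle.

\begin{lemma}\label{kernel}
After admissible surgeries of index $r$, the manifold $M$ is connected, and there are maps $\alpha_1,\dots,\alpha_m:S^r\to M$, null-homotopic in $\hat N$, with the following property.

Perform any number of trivial surgeries of index $r$, with spheres $e_\nu$. Then attach $(r+1)$-handles along disjoint framed spheres $e_\nu'$ and $\alpha_i'$. Assume that $e'_\nu$ is homotopic to $e_\nu$ up to orientation, and that $\alpha_i'$ becomes homotopic to $\alpha_i$ once the $e_\nu$ are killed. Then the resulting cobordism $W'$ is diffeomorphic to $N\times[0,1]$ relative to $N$.
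\end{lemma}

\begin{proof}
By (C2), finitely many $r$-cells make $\rho|M$ $r$-connected. Each is given by a map $(D^r,S^{r-1})\to(\hat N,M)$. By Lemma \ref{lift}(2), it can be deformed into $(X_w,F_w)$ for a regular value $w$. Make the spheres disjointly embedded and perform admissible surgeries on them. Now $\rho$ is $r$-connected, and $W$ and $M$ are connected.

Let $r\geq2$, so that $n\geq5$, and put $\Lambda=\mathbf Z[\pi_1N]$. The pair $(W,N)$ is $(r-1)$-connected and has handles of index at most $r$. Hence $H_*(W,N;\Lambda)$ is concentrated in degree $r$, where it is stably free. By the Hurewicz theorem, this module is the kernel of $\pi_r(M)=\pi_r(W)\to\pi_r(\hat N)$.

After trivial surgeries the module is free, and it has a basis $\alpha_i$ for which $N\to W\cup\bigcup_{\alpha_i}D^{r+1}$ is a simple homotopy equivalence. Then $N\to W'$ is also a simple homotopy equivalence. Seen from the other end, $W'$ has handles of index at least $n-r\geq3$, so that end has the same fundamental group. By duality $W'$ is an $s$-cobordism, and hence a product [K].

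Let $r=1$. Cancel the $0$-handles of $W$. For each remaining $1$-handle, choose a circle $\alpha_i$ that passes once over it and over no other. Since $\pi_1(N)\to\pi_1(\hat N)$ is onto, we may choose it null-homotopic in $\hat N$. As $n\geq4$, homotopic links are isotopic. Thus the handles along the $e'_\nu$ cancel the new $1$-handles, whatever their framings. The handles along the $\alpha_i'$ then cancel the old ones.
\end{proof}

Call a map of $D^r$, $S^{r-1}\times[0,1]$ or $S^r$ into $E$ \emph{swept} if each of the concentric or parallel $(r-1)$-spheres is mapped into a single fiber.

\begin{lemma}\label{sweep}
Let $g$ have no fold of index less than $r$. If $\alpha:S^r\to M$ and $g\alpha$ is null-homotopic, then $\alpha$ is homotopic to a swept map.
\end{lemma}

\begin{proof}
We proceed in four steps.

(1) Let $V$ and $Z$ be as in Lemma \ref{lift}(1), and identify $V$ with a convex set. \emph{A cylinder $c:S^{r-1}\times[0,1]\to E\cap g^{-1}(V)$ with each end in a fiber is homotopic, relative to its ends, to a swept one.}

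After moving the ends within their fibers, we may assume that they miss $Z$. We may also assume that $c$ meets $Z$ in finitely many points, on distinct levels. Locally $(E,Z\cap E)$ is a product over $P$. So we can make $gc$ constant near each of these points without changing $c^{-1}(Z)$. Now deform $gc$ linearly to a map that is constant on levels, keeping it fixed on the ends and near these points. Lift this deformation using the product structure on the complement of $Z$.

(2) Call a disc with boundary in some $F_w$ \emph{good} if it is homotopic, relative to its boundary, to a swept disc. \emph{There is $\varepsilon>0$ such that a disc in $E$ with boundary in a fiber is good whenever each concentric sphere projects to a set of diameter less than $\varepsilon$.}

Indeed, cut the disc into thin concentric pieces. Push the dividing spheres into fibers, by lifting short contractions with Lemma \ref{lift}(2). For small $\varepsilon$, each piece then lies over one of the sets $V$, and (1) applies.

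(3) \emph{The union of two good discs along a hemisphere of their boundaries is good.}

Write $S^{r-1}=D_+\cup D_-$. Let the discs be swept by the spheres $c_t$ and $c'_t$, where $c_0,c_0'$ are constant and $c_1|D_+$ is identified with $c'_1|D_-$. By Lemma \ref{lift}(2), there are spheres $b_t$, each in the same fiber as $c'_t$, with $b_1=c_1$ and $b_t|D_+=c'_t|D_-$. Let $b_t*c_t'$ be the sphere $b_t|D_-\cup c'_t|D_+$. Note that $b_0*c'_0=b_0$.

Run through $c_t$, then through $b_t$ backwards, and then through $b_t*c_t'$. This is a swept disc with the required boundary. To compare it with the union, turn back at $t=\lambda$ instead of $t=0$, and insert there the part of the second disc with $t\leq\lambda$. As $\lambda$ goes from $0$ to $1$, we obtain a homotopy to the union.

(4) Represent $\alpha$ by a map of the cube $[0,1]^r$ into $E$ that is constant on the boundary. Choose a contraction of $g\alpha$ relative to the boundary, and subdivide the cube by a fine grid. Lift the contraction over the $(r-1)$-skeleton of the grid, by Lemma \ref{lift}(2).

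Homotopy extension deforms $\alpha$ so that this skeleton lies in one fiber. Each small cube is then mapped by its original map together with the lifted track of its boundary. By (2) each small cube is good, and by repeated use of (3) so is the whole cube.
\end{proof}

A \emph{track} is a path $\gamma$ in $P$ with a family of framed embedded $(r-1)$-spheres in the manifolds $F_{\gamma(t)}$, subject to the following condition. At each end, $\gamma$ arrives transversally at the image of a fold of index $r$, and the spheres are the vanishing spheres $\{b=0\}$ of a chart \eqref{basic} with $i=r$, framed by $b$. The spheres of a track, together with the two fold points, form an $r$-sphere in $M$.

Given finitely many tracks, we may perturb them so that the paths are immersed and in general position, since $p\geq2$. At a crossing of paths, we may make the two $(r-1)$-spheres disjoint, since $2r-2<d$. The $r$-spheres are then disjointly embedded. Extend each family over an immersed thickening of its path, using the given charts near the ends. This gives the chart for a band. So we can attach $(r+1)$-handles along all these $r$-spheres while creating only folds of index $r$.

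\begin{proof}[Proof of Proposition \ref{restore}]
It suffices to realize the spheres $e'_\nu$ and $\alpha'_i$ of Lemma \ref{kernel} by tracks. The other end of $W'$ is then a copy of $N$, carrying a fold-map with no fold of index less than $r$. The map $W'\to P$ is a homotopy from $f$ to this fold-map.

\emph{A track for the sphere $e$ of a trivial surgery.} Start at the fold over $\partial U'$, move outwards, and enlarge the vanishing sphere to $\partial\Delta$. Move into $\Int U'$. There shrink $\partial\Delta$ across $\Delta^*$ to a small sphere near one of its points. Move out of $U'$, and expand the small sphere back to $\partial\Delta$ across $\Delta$, using the reverse of the same isotopy. Then return to the fold.

The framing at the end is the original one. The disc formed by the vanishing spheres is homotopic to $\Delta^*$. So the first half of the track gives a null-homotopic sphere, and the second half gives $e$ up to orientation. The whole track therefore represents $e$ up to orientation.

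\emph{Tracks for the $\alpha_i$.} Perform one trivial surgery, with sphere $e_0$ and disc $\Delta_0$. By Lemma \ref{sweep}, represent $\alpha_i$ by a swept sphere in the new manifold. Since $E$ is connected, we may prolong it by paths so that both poles lie in $\Delta_0$. We obtain a loop of maps $c_t:S^{r-1}\to F_{\gamma(t)}$ that begins and ends at a vanishing sphere of the new fold. Closed up by two copies of the disc that this sphere bounds in $\Delta_0$, the loop represents $\alpha_i$.

Trivialize $c_t^*\ker dg$ continuously in $t$, starting with the standard trivialization of $\R^d$. At the end we obtain a clutching function $S^{r-1}\to GL(d)$ for $\alpha_i^*\ker dg$. This bundle is stably trivial, because $\alpha_i$ is null-homotopic in $\hat N$. It is therefore trivial, since $d>r$ or $r=1$.

Hence, after reflecting one coordinate of $b$ at the end if necessary, we have a path of formal immersions $S^{r-1}\times\R^{d+1-r}\to F_{\gamma(t)}$ between two framed vanishing spheres. The Smale--Hirsch theorem says that for this open manifold immersions and formal immersions form weakly equivalent spaces [G]. Applying it in product neighborhoods over short subintervals, we deform the path into a path of immersions.

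If $d\geq2r$, a generic such path restricts to embeddings of $S^{r-1}$, and we have a track.

If $d=2r-1$, there are finitely many crossing changes. We may put each of them in standard form in a small product $U\times\R^d$, over which the paths pass only once. One sheet is stationary and meets a round $r$-disc $\Delta$ transversally at its center. The other sheet is pushed across $\Delta$, from one half of $\partial\Delta$ to the other, while $\gamma(t)\in\Int U'$.

Perform the trivial surgery associated with $\Delta$. Its tube misses the stationary sheet, and misses the initial and final positions of the moving sheet. Now push the moving sheet across $\Delta^*$ instead of $\Delta$, using the identification of their neighborhoods. This removes the crossing and leaves the framed sphere unchanged before and after the move. Doing so at every crossing gives a track.

The sphere $\alpha_i'$ of this track differs from $\alpha_i$ only by replacing discs $\Delta$ with discs homotopic to the corresponding $\Delta^*$. So it is homotopic to $\alpha_i$ once the spheres $e_\nu$ of all these trivial surgeries are killed. Adding the tracks for the $e_\nu$, we obtain all the handles required in Lemma \ref{kernel}.

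\emph{Connected fibers.} Suppose that $d\geq2$ and that $X_w$ is connected. If $r\geq2$, each $F_w$ of the final map is connected by Lemma \ref{lift}(2).

If $r=1$, insert one step before Lemma \ref{kernel}. Let a patch consist of admissible $0$-spheres joining the components of $F_w$. By Lemma \ref{lift}(1), such spheres do the same in nearby fibers. Lemma \ref{patch} and surgery then make every $F_w$ connected. All later surgeries and bands only delete finite sets from $F_w$ and fill in belt spheres. Since $d\geq2$, they keep $F_w$ connected.

In both cases $F_w$ is dense in $g^{-1}(w)$, because there are no definite folds. Hence every fiber is connected.
\end{proof}

\end{document}
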